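\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\hG}{\widehat{\Gamma}}

\begin{document}

\title{Floer--Novikov fundamental group and symplectic isotopies of arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

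\begin{abstract}
Barraud and Gadbled proved that, on a closed monotone symplectic manifold, the Floer moduli spaces of a symplectic isotopy generate the Novikov fundamental group of its flux, provided the flux is small. We remove the restriction on the flux. We also extend the result to strongly semipositive manifolds, for every flux in the K\"ahler case and for small flux in general.
\end{abstract}

\section{Introduction and main statement}

Floer theory \cite{Floer} produces periodic orbits of Hamiltonian isotopies out of the homology of the manifold. When the isotopy is only symplectic, this role is played by the Novikov homology of the flux. L\^e and Ono \cite{LO} bounded the number of fixed points by the Novikov Betti numbers on monotone manifolds, and monotonicity was later removed from this rank estimate \cite{Ono,LO2}. Lagrangian counterparts are due to Sikorav, Damian and Gadbled \cite{Sik,Dam,Gad}.

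Less is known about the fundamental group. Barraud \cite{Bar} recovered it from the moduli spaces of a Hamiltonian isotopy, and a Novikov fundamental group was introduced in \cite{BGGL}. Barraud and Gadbled \cite{BG} then built a group of Floer loops for a symplectic isotopy, and showed that it surjects onto the Novikov fundamental group if the manifold is monotone and the flux is small enough. To our knowledge this is the best result to date. We prove here that no smallness is needed, and we weaken the monotonicity assumption.

\medskip

Let $(M^{2n},\omega)$ be closed, connected and \emph{strongly semipositive} \cite{Sei}: no class $B\in\pi_2(M)$ has $\omega(B)>0$ and $2-n\le c_1(B)<0$. This holds if $M$ is monotone, if $\omega$ or $c_1$ vanishes on $\pi_2(M)$, or if $\dim M\le4$. Let $\phi=(\phi_t)_{t\in[0,1]}$ be a symplectic isotopy generated by $X_t$, with flux
$$
\xi=\Big[\int_0^1\omega(\cdot,X_t)\,dt\Big]\neq0
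$$
(the sign is that of \cite[Section 2]{BG}). We call $\phi$ non degenerate if its contractible $1$-periodic orbits are. As in \cite{BG}, we use \cite[Lemma 2.1]{LO} to assume that $\omega(\cdot,X_t)=\alpha+dG_t$, with $\alpha$ a closed form in the class $\xi$ and $G\in C^\infty(\Sone\times M)$, where $\Sone=\R/\mathbb Z$.

Let $\hM$ be the universal cover and $\tM=\hM/K$ any integration cover of $\xi$. We write $f$ for a primitive of $\alpha$ on either of them. The Novikov fundamental group \cite{BGGL} is
$$
\pi_1(\tM,\xi)=\varprojlim_{h\to-\infty}\pi_1\big(\tM/\{f\le h\}\big).
$$
For an $\omega$-compatible almost complex structure $I$, set
\begin{equation}\label{eq:kappa}
\kappa(\alpha,I)=\sup_\ell\frac{\big|\int_\ell\alpha\circ I\big|}{\int_0^1|\dot\ell|_I^2\,dt},
\qquad
\kappa(\xi)=\inf_{\alpha'\in\xi,\ I}\kappa(\alpha',I),
\end{equation}
where $\ell$ runs over the non constant contractible loops in $M$. By Lemma \ref{lem:kappa}, $\kappa(\xi)$ is finite, tends to $0$ with $\xi$, and vanishes identically if $\omega$ is a K\"ahler form.

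Given a regular family $J$ of almost complex structures, Section \ref{sec:loops} defines a group $\Omega(\phi,J)$ and an evaluation morphism from the moduli spaces used in \cite{BG}, whatever the flux.

\begin{theorem}\label{thm:main}
Let $M$ be as above, $\phi$ non degenerate with flux $\xi\ne0$, and $J$ regular. The evaluation
$$
\ev:\Omega(\phi,J)\longrightarrow\pi_1(\tM,\xi)
$$
is surjective under either of the following assumptions:
\begin{enumerate}
\item[(a)] $[\omega]=\tau c_1$ on $\pi_2(M)$ for some $\tau\in\R$;
\item[(b)] $\kappa(\xi)<1$.
\end{enumerate}
In particular it is surjective for \emph{every} flux if $M$ is monotone, symplectically aspherical or K\"ahler, and for small flux on every strongly semipositive $M$.
\end{theorem}

\begin{remark}
In \cite{BG} a curve $u$ is filtered by $f(u(+\infty))$, and smallness of the flux serves to make this function proper. We filter by action and energy instead. For small flux our evaluation factors through that of \cite{BG}, so Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BG}. On aspherical manifolds this factorization holds for every flux (Proposition \ref{prop:compare}).
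\end{remark}

\begin{remark}
The new point is that the position of $u(+\infty)$ need not be controlled. A curve of large energy sends most of a fixed annulus into a single component of a deep sublevel of $\hM$, and this component is all that the fundamental group needs. It is detected by a codimension one condition, so surjectivity becomes a statement about Floer cycles mod $2$. We prove that statement for small flux with PSS curves \cite{PSS}, as \cite{BG} does for loops, and then transport it along the ray $\R_{>0}\,\xi$. Rescaling the flux in small steps is an idea of L\^e and Ono \cite{LO}, which was used with universal covers in \cite{Dam,Gad}.
\end{remark}

\begin{remark}
We do not know whether $\ev$ is onto when both (a) and (b) fail. Like \cite{BG}, we do not describe its kernel.
\end{remark}

The resulting fixed point criterion is in the spirit of \cite{Dam}. Recall that a character $\xi\neq0$ of a finitely generated group lies in the Bieri--Neumann--Strebel invariant $\Sigma^1$ if $\{\xi\ge0\}$ spans a connected subgraph of the Cayley graph.

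\begin{corollary}\label{cor:bns}
Let $\phi$ be a symplectic isotopy of $M$ with flux $\xi\neq0$, and assume (a) or (b). If $\phi$ has no contractible $1$-periodic orbit, then $\pi_1(\tM,\xi)=1$ and $\pm\xi\in\Sigma^1(\pi_1M)$. If moreover the periods of $\xi$ form a discrete group, then $\ker(\xi:\pi_1M\to\R)$ is finitely generated.
\end{corollary}

\subsection{Moduli spaces}

We need to vary the flux along its ray. A \emph{datum of slope $\mu>0$} is a pair $\D=(H,J)$ of the following kind. The Hamiltonian is $H_t=\mu f+G_t$ on $\hM$, for some $G\in C^\infty(\Sone\times M)$, and its $1$-periodic orbits are non degenerate. The family $J_{s,t}$, $(s,t)\in\R\times\Sone$, consists of compatible structures on $M$; it is independent of $s$ for $s\le-1$ and equals a fixed $J_\infty$ for $s\ge0$. The pair $(\phi,J)$ of the theorem is a datum of slope $1$.

An \emph{orbit} $y$ is a $1$-periodic orbit in $\hM$ with a capping disc $\bar y$. Two cappings are identified if they have the same area and Chern number. We view $\bar y$ as a cylinder from $y$ to a point, and put
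$$
\Act(y)=\int\bar y^*\omega+\int_0^1H_t(y(t))\,dt .
$$
A deck transformation $g$ shifts the action by $\mu\xi(g)$.

All our equations, for maps $u:\R\times\Sone\to\hM$ of finite energy $E=E(u)=\iint|\partial_su|^2$, have the form
\begin{equation}\label{eq:floer}
\partial_su+J_{s,t}(u)\big(\partial_tu-X_{H_{s,t}}(u)\big)=0,
\qquad H_{s,t}=\rho(s)f+G_{s,t},
\end{equation}
with $G_{s,t}$ and $J_{s,t}$ pulled back from $M$. We denote by $\M(y,x)$ the space of Floer trajectories of $(H_t,J_{-1,t})$ from $y$ to $x$, modulo translation.

Fix a non increasing cutoff $\chi$, equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. An \emph{augmentation} of $y$ is a solution for $H_{s,t}=\chi(s)H_t$ which tends to $y$ at $-\infty$ and, once completed by the point $u(+\infty)$, represents the capping of $y$. Augmentations form the space $\M(y,\emptyset)$. Its expected dimension is the shifted Conley--Zehnder index $|y|$ of \cite{BG}.

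Equation \eqref{eq:floer} is lifted from the closed manifold $M$. As in \cite{LO}, the standard analysis \cite{HS,PSS,Sei,MS} therefore applies once the energy is bounded. We use it in the following form.
\begin{enumerate}
\item[(F1)] An equation, or a one parameter family of equations, is \emph{regular} if its solutions, the simple holomorphic spheres, and the incidence conditions between them are cut out transversely. A datum is regular if its Floer and augmentation equations are. Generic data of any given slope are regular. The auxiliary equations of Section \ref{sec:lines} become regular after small perturbations of $G$ and $J$ in the regions where these are interpolated. In families indexed by $R\in[0,\infty)$, the perturbations vanish at $R=0$ and decay as $R\to\infty$. We omit them from the notation.
\item[(F2)] A sequence of solutions of bounded energy, whose limits at $s=-\infty$ stay in a compact subset of $\hM$, subconverges to a broken solution with sphere bubbles. In the regular case each break lowers the dimension by one. The presence of bubbles lowers it by at least two, once multiple covers are replaced by simple spheres. This is the only use of semipositivity.
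\item[(F3)] Gluing provides a collar neighborhood of the once broken solutions without bubbles.
\end{enumerate}
For $|y|=1$ we add to $\M(y,\emptyset)$ the broken solutions $(w,v)\in\M(y,x)\times\M(x,\emptyset)$ with $|x|=0$. It becomes a $1$-manifold with boundary, on which the total energy is continuous and proper. An end along which $E\to\infty$ is called \emph{unbounded}.

\section{Energy/depth estimates}

Constants denoted by $C$ may depend on the equations, but never on the solution, its asymptotics, or the parameter $R$. We write $a\lesssim b$ for $a\le b+C(1+\sqrt E)$, and $a\approx b$ if $a\lesssim b$ and $b\lesssim a$.

\subsection{Average depth estimate}

For a solution $u$ of \eqref{eq:floer}, let
$$
m(s)=\int_0^1f(u(s,t))\,dt,\qquad e(s)=\int_0^1|\partial_su(s,t)|^2\,dt .
$$
Since $df$ is bounded, $|m'|\le C\sqrt e$, and hence
\begin{equation}\label{eq:holder}
|m(s)-m(s')|\le C\sqrt{|s-s'|\,E}.
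\end{equation}
Integrating $|\partial_su|^2=\omega(\partial_su,\partial_tu)-dH_{s,t}(\partial_su)$ gives, for a solution from $y^-$ to $y^+$,
\begin{equation}\label{eq:energy}
E=\Act(y^-)-\Act(y^+)+\int\rho'(s)m(s)\,ds+\iint(\partial_sG_{s,t})(u)\,ds\,dt .
\end{equation}
The action term is absent at an end where the Hamiltonian vanishes. If it vanishes at both ends, we only consider spheres of area zero. For $u\in\M(y,\emptyset)$, formulas \eqref{eq:holder} and \eqref{eq:energy} give, as in \cite[Section 2.1]{BG},
\begin{equation}\label{eq:average}
\mu\,m(0)\approx\Act(y)-E .
\end{equation}

\subsection{The sublevel component of a curve}

Let $A=[0,1]\times\Sone$, which has area $1$, and let $\Pi_h$ be the set of components of $\{f<h\}\subset\hM$. For a $C^1$ map $u:A\to\hM$, put $F=f\circ u$ and define its \emph{depth} by
$$
d(u)=m(0)+5V,\qquad V=\iint_A\big(|\partial_sF|+|\partial_tF|\big)\,ds\,dt .
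$$
If $u$ solves an equation \eqref{eq:floer} whose Hamiltonian vanishes on $A$, then $V\le C\sqrt E$ by Cauchy--Schwarz, so
\begin{equation}\label{eq:depth}
d(u)\approx m(0).
\end{equation}
The next lemma is a length--area argument of Courant--Lebesgue type.

\begin{lemma}\label{lem:bulk}
If $d(u)<h$, there is a unique $U_h(u)\in\Pi_h$ whose preimage in $A$ has area greater than $1/2$. This area is at least $3/4$, and $u$ maps some circle $\{s_0\}\times\Sone$ into $U_h(u)\cap\{f\le d(u)\}$. The map $U_h$ is $K$-equivariant and locally constant on $\{d<h\}$ for the $C^1$ topology. If $d(u)<h'<h$, then $U_{h'}(u)\subset U_h(u)$.
\end{lemma}

\begin{proof}
Call $s\in[0,1]$ good if $\int|\partial_tF(s,t)|\,dt\le4V$. By Markov's inequality the good values have measure at least $3/4$. Since $|m(s)-m(0)|\le V$, we have $F\le m(s)+4V\le d(u)$ on every good circle. Next,
$$
\max_sF(s,t)\le F(0,t)+\int_0^1|\partial_sF(s,t)|\,ds ,
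$$
and the mean in $t$ of the right side is at most $m(0)+V$. So $F\le d(u)$ on some segment $[0,1]\times\{t_0\}$.

This segment meets all the good circles. Their union is therefore a connected set of area at least $3/4$ on which $F\le d(u)<h$, and it is mapped into one component $U_h(u)$. Uniqueness is clear, and it implies the equivariance and the last assertion. Finally, $d$ is continuous, and maps close to $u$ still send this compact union into the open set $U_h(u)$.
\end{proof}

\subsection{Depth along long cylinders}

On long cylinders \eqref{eq:holder} must be replaced by bounds that are linear in $E$. For holomorphic cylinders, the following lemma plays the part of \cite[Section 2.2]{BG}.

\begin{lemma}\label{lem:kappa}
If $u$ is $I$-holomorphic on $[s,s']\times\Sone$, then
$$
|m(s)-m(s')|\le\kappa(\alpha,I)\int_s^{s'}e .
$$
For fixed $I$ we have $\kappa(\alpha,I)\le C\|\alpha\|_{C^1}$, and $\kappa(\alpha,I)$ is continuous in $I$ for the $C^1$ topology. If $\omega$ is K\"ahler, then $\kappa(\xi)=0$ for all $\xi$.
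\end{lemma}

\begin{proof}
We have $m'=-\int\alpha(I\partial_tu)\,dt$ and $e=\int|\partial_tu|^2dt$, and loops in $\hM$ project to contractible loops. This gives the first inequality.

Let $\eta$ be a $1$-form on $M$ and $\ell$ a loop of length $l$. If $l$ is below a fixed threshold, $\ell$ bounds a disc of area at most $Cl^2$, and Stokes' formula gives $|\int_\ell\eta|\le C\|\eta\|_{C^1}l^2$. Above the threshold the same bound follows from $|\int_\ell\eta|\le\|\eta\|_{C^0}l$. Moreover $l^2\le\int|\dot\ell|^2$. Taking $\eta=\alpha\circ I$ gives the bound on $\kappa$, and taking $\eta=\alpha\circ(I-I')$ gives continuity.

On a closed K\"ahler manifold, $\xi$ is represented by the real part $\alpha'$ of a closed holomorphic $1$-form. Then $\alpha'\circ I$ is closed, and $\kappa(\alpha',I)=0$.
\end{proof}

For Floer cylinders we use an estimate going back to \cite{LO,Ono}.

\begin{lemma}\label{lem:neck}
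For each datum $\D$ there is $L>0$ such that
$$
|m(s)-m(s')|\le L\int_s^{s'}e+C
$$
whenever $u$ solves the Floer equation of $\D$ on $[s,s']\times\Sone$.
\end{lemma}

\begin{proof}
The graphs of the contractible orbits $x$ are finitely many disjoint circles in $\Sone\times M$. Cutting off the local primitives of $\alpha$ that vanish at the points $x(t)$, we get $k\in C^\infty(\Sone\times M)$ with $\alpha=dk_t$ on a neighborhood $W$ of these circles.

There is $\varepsilon>0$ such that every contractible loop with $\|\dot\ell-X_H(\ell)\|_{L^2}<\varepsilon$ has its graph in $W$. Indeed, a sequence of loops for which this norm tends to $0$ is bounded in $W^{1,2}$, and subconverges uniformly to a contractible orbit.

The function $\int(f-k_t)(u(s,t))\,dt$ differs from $m(s)$ by a bounded amount. Its derivative vanishes where $e<\varepsilon^2$. Elsewhere it is at most $C\sqrt e\le Ce/\varepsilon$ in absolute value.
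\end{proof}

\section{Floer--Novikov loops for arbitrary flux}\label{sec:loops}

In this section the datum is $(\phi,J)$, so $\mu=1$.

\subsection{Definition of the loops}

Define the \emph{height} of $u\in\M(y,\emptyset)$ by
$$
\hgt(u)=\Act(y)-\tfrac12E(u)+C_0 .
$$
By \eqref{eq:average} and \eqref{eq:depth}, we can fix $C_0$ so large that
\begin{equation}\label{eq:ht}
d(u)\le\hgt(u)\quad\text{for all augmentations }u .
\end{equation}
Increasing $C_0$ merely reindexes the inverse systems below. At a broken solution we have $\hgt(w,v)=\hgt(v)+\frac12E(w)\geq\hgt(v)$. Augmentations tending to $(w,v)$ converge smoothly to $v$ on $A$, so $d$ and $U_h$ extend continuously, with the values they take at $v$.

Let $\hG$ be the following graph. Its vertices are a base point $\star$ and the augmentations of the orbits of index $0$. Its edges are the components, other than circles, of the spaces $\M(y,\emptyset)$ with $|y|=1$; these are the full steps of \cite{BG}. An end $(w,v)$ is attached to $v$, and an unbounded end to $\star$. The quotient $\Gamma=\hG/K$ is the same graph for the moduli spaces in $\tM$.

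The height of an edge is the maximum of $\hgt$ on it, and $\hgt(\star)=-\infty$. The cells of height less than $h$ form a subgraph $\Gamma^{<h}$.

\begin{definition}
The group of Floer--Novikov loops is
$$
\Omega(\phi,J)=\varprojlim_{h\to-\infty}\pi_1\big(\Gamma/\Gamma^{<h},\star\big).
$$
\end{definition}

\subsection{Evaluation}

We refine $\Gamma/\Gamma^{<h}$ by recording where the low ends go. Let $\hG_h$ be the graph whose edges are the edges of $\hG$ of height at least $h$, and whose vertices are the vertices of height at least $h$ together with the elements of $\Pi_h$. An end $(w,v)$ is attached to $v$ if $\hgt(v)\ge h$, and to $U_h(v)$ otherwise. Along an unbounded end $d\to-\infty$, so $U_h(u)$ is eventually defined and constant, and we attach the end to this value. Dividing $\hG_h$ by $K$ and merging $\Pi_h$ into one vertex gives back $\Gamma/\Gamma^{<h}$.

By \eqref{eq:ht} and Lemma \ref{lem:bulk}, $U_h$ is constant on each edge of height less than $h$. For $h'<h$ we thus obtain a \emph{collapsing map} $\hG_{h'}\to\hG_h$. It sends each cell of height in $[h',h)$ to its value of $U_h$, and $\Pi_{h'}$ to $\Pi_h$ by inclusion. It covers the projection $\Gamma/\Gamma^{<h'}\to\Gamma/\Gamma^{<h}$.

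To each edge of $\hG_h$ assign a path in $\hM$ between its two ends, where an end at $v$ is placed at $v(+\infty)$, and an end at $U\in\Pi_h$ is placed anywhere in $U$. Since $\hM$ is simply connected and $U$ is path connected, the projection of this path to $\tM/\{f\le h\}$ is well defined up to homotopy with fixed ends. It depends only on the $K$-orbit of the edge. We get a morphism
$$
\ev_h:\pi_1(\Gamma/\Gamma^{<h},\star)\to\pi_1\big(\tM/\{f\le h\}\big).
$$
For $U,U'\in\Pi_h$, let $[U,U']$ be the class of the projection of any path from $U$ to $U'$. Then $[U,U'][U',U'']=[U,U'']$, and
\begin{equation}\label{eq:walk}
\text{a walk in $\hG_h$ from $U$ to $U'$ evaluates to }[U,U'] .
\end{equation}
Every edge loop at $\star$ is a product of projections of such walks. Hence \eqref{eq:walk} and the collapsing maps show that the $\ev_h$ are compatible. Their limit is the morphism $\ev$ of Theorem \ref{thm:main}.

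\subsection{Comparison with the evaluation at $+\infty$}

This subsection is not used in the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:compare}
Suppose that $\kappa(\alpha,J_\infty)<\frac12$, or that $\omega$ vanishes on $\pi_2(M)$. For $C_0$ large, every augmentation satisfies $f(u(+\infty))\le\hgt(u)$, and $u(+\infty)\in U_h(u)$ whenever $\hgt(u)<h$. Consequently the group of loops of \cite{BG} is defined, and $\ev$ factors through its evaluation map.
\end{proposition}

\begin{proof}
We claim that there is $k<\frac12$ such that every $J_\infty$-holomorphic disc $w:D\to\hM$ satisfies
$$
f(w(z))\le\max_{\partial D}f\circ w+k\int w^*\omega+C\qquad(z\in D).
$$
By a M\"obius transformation we may take $z=0$, and use cylindrical coordinates $[0,\infty)\times\Sone$. In the first case the claim is Lemma \ref{lem:kappa}.

In the second case let $\Lambda=4\|\alpha\|_{C^0}$, and let $s_1$ be the first $s\geq0$ with $e(s)\le\Lambda^2$. Before $s_1$ we have $|m'|\le\|\alpha\|_{C^0}\sqrt e\le e/4$. The loop at $s_1$ has length at most $\Lambda$, so a deck transformation moves it into a fixed compact set. As $\omega$ is exact on $\hM$, the disc $\{s\ge s_1\}$ has bounded area. By Lemma \ref{lem:kappa}, $m$ varies by a bounded amount after $s_1$. The claim follows, with $k=1/4$.

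Apply the claim to $u|_{\{s\ge s_0\}}$, with $s_0$ as in Lemma \ref{lem:bulk}. On this disc $f\circ u\lesssim\Act(y)-(1-k)E$, so $f\circ u\le\hgt(u)$ if $C_0$ is large. The disc joins $u(+\infty)$ to $U_h(u)$, which proves the first two assertions.

In particular $f(u(+\infty))$ is proper on each $\M(y,\emptyset)$ with $|y|\le 1$, as the definition in \cite{BG} requires. For generic $h$, replace each edge by the sequence of its arcs in $\{f(u(+\infty))\ge h\}$. This maps $\pi_1(\Gamma/\Gamma^{<h},\star)$ to the group of loops relative to $h$ of \cite{BG}, compatibly with changes of level. The evaluations agree, because $u\mapsto u(+\infty)$, truncated far along the unbounded ends, is one of the paths allowed in the definition of $\ev_h$.
\end{proof}

\section{From lines to Floer--Novikov loops}\label{sec:lines}

A \emph{line} is a smooth path $\gamma:\R\to\hM$ with $f\circ\gamma\to-\infty$ at both ends. Its ends lie in components $U_h^\pm(\gamma)\in\Pi_h$, and the classes $[U_h^-(\gamma),U_h^+(\gamma)]$ define an element $[\gamma]\in\pi_1(\tM,\xi)$. We first represent lines by Floer cycles, and then extract loops from these cycles. All counts are mod $2$.

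\subsection{Cycles representing a line}

Let $\D$ be a regular datum of slope $\mu$. A \emph{chain} is a set of orbits of a given index, finitely many of which lie above any given action. We view it as a formal sum over $\mathbb F_2$. The Floer differential $\partial y=\sum\#\M(y,x)\,x$ acts on chains by (F2).

A \emph{test function at level $h$} is a smooth $\beta:\hM\to[0,1]$ taking only the values $0$ and $1$ on $\{f<h\}$. It induces a function on $\Pi_h$. Put
$$
\theta(u)=\iint_A\beta(u(s,t))\,ds\,dt .
$$
By Lemma \ref{lem:bulk},
\begin{equation}\label{eq:theta}
d(u)<h\ \Longrightarrow\ |\theta(u)-\beta(U_h(u))|\le\tfrac14 .
\end{equation}
For a moduli space $\N$ and $r\in(\frac14,\frac34)$, let $\N_r=\N\cap\{\theta=r\}$. By \eqref{eq:theta}, $d\ge h$ on $\N_r$.

\begin{lemma}\label{lem:cut}
Let $\N$ be a regular, possibly parametrized, moduli space of dimension $1$ or $2$ of solutions that are holomorphic for $s\ge0$. Suppose that on $\N\cap\{d\ge h\}$ the energy is bounded and the limit at $-\infty$ stays in a compact set. Then the following holds for almost every $r\in(\frac14,\frac34)$.

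If $\dim\N=1$, then $\N_r$ is finite. If $\dim\N=2$, then $\N_r$ is a $1$-manifold with boundary $(\partial\N)_r$. It is compactified by adding one boundary point for each once broken solution $(w,v)$, where $w$ is rigid and $v$ is an element of a one dimensional space with $\theta(v)=r$.
\end{lemma}

\begin{proof}
In a limit as in (F2), call $v$ the component whose domain contains $A$. The convergence to $v$ holds on $A$ away from finitely many points. So $\theta$ converges to $\theta(v)$ by dominated convergence, even when bubbles form.

By the dimension count in (F2), the components $v$ of the limits that have a bubble, or at least $\dim\N$ breaks, form a countable set. Choose $r$ outside its image under $\theta$. By Sard's theorem we may also require $r$ to be a regular value of $\theta$ on $\N$, on $\partial\N$, and on the countably many one dimensional spaces in which $v$ can lie. Then the only limits of sequences in $\N_r$ are those listed.

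Conversely, let $(w,v)$ be such a broken solution, and glue $w$ to a short arc through $v$. On the resulting collar, $\theta$ converges in $C^1$ to its restriction to the arc as the gluing length tends to infinity. Hence $\N_r$ has exactly one end there.
\end{proof}

On $\M(y,\emptyset)\cap\{d\ge h\}$ we have $E\lesssim\Act(y)-\mu h$, by \eqref{eq:average} and \eqref{eq:depth}. So for almost every $r$ the numbers
$$
\psi_r(y)=\#\M(y,\emptyset)_r,\qquad |y|=1,
$$
are defined, and they vanish when $\Act(y)$ is low enough. Thus $\psi_r$ extends to chains.

\begin{definition}
A chain $S$ of index $1$ with $\partial S=0$ \emph{represents} the line $\gamma$ if, for every $h$ and every test function $\beta$ at level $h$,
$$
\psi_r(S)=\beta(U_h^-(\gamma))+\beta(U_h^+(\gamma))\quad\text{for almost every }r\in(\tfrac14,\tfrac34).
$$
The datum $\D$ is \emph{generating} if every line is represented by a cycle.
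\end{definition}

\subsection{Small slopes}

\begin{proposition}\label{prop:small}
If $\mu\,\kappa(\xi)<1$, every regular datum of slope $\mu$ is generating.
\end{proposition}

\begin{proof}
Choose $\alpha'\in\xi$ and $I$ such that $\kappa=\kappa(\alpha',I)$ satisfies $\mu\kappa<1$. By continuity we may take $I$ generic. A primitive of $\alpha'$ differs from $f$ by a bounded function. So, by Lemma \ref{lem:kappa}, $m$ varies by at most $\kappa E+C$ along an $I$-holomorphic cylinder. Fix a line $\gamma$.

\emph{The cycle.} Consider \eqref{eq:floer} with Hamiltonian $\chi(-s)H_t$, and with almost complex structures equal to $I$ for $s\le0$ and to $J_{-1,t}$ for $s\ge1$. Let $\M(\gamma,y)$ be the space of pairs $(\sigma,w)$, where $\sigma\in\R$ and $w$ is a solution from the point $\gamma(\sigma)$ to the orbit $y$. Its dimension is $1-|y|$. By \eqref{eq:energy} we have $E\approx\mu m(0)-\Act(y)$, while $m(0)\le f(\gamma(\sigma))+\kappa E+C$. Hence
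$$
\Act(y)+(1-\mu\kappa)E\lesssim\mu f(\gamma(\sigma)).
$$
The function $f\circ\gamma$ is proper and bounded above. So a lower bound on $\Act(y)$ bounds both $E$ and $\sigma$, and by (F2)
$$
S=\sum_{|y|=1}\#\M(\gamma,y)\,y
$$
is a chain. Counting the ends of $\M(\gamma,x)$ for $|x|=0$ gives $\partial S=0$.

\emph{The cobordism.} For $R\ge1$, translate the equation above so that its transition takes place on $[-R-1,-R]$, and follow it by the augmentation equation of $\D$. The Hamiltonian is then $\chi(-s-R-1)\chi(s)H_t$. For $R\in[0,1]$, multiply the Hamiltonian at $R=1$ by $R$. Here and below, the parameter is smoothed at $R=1$.

Let $\N$ be the space of triples $(R,\sigma,u)$, where $u$ is a solution with $u(-\infty)=\gamma(\sigma)$, and $\omega$ and $c_1$ vanish on the sphere $u$. It has dimension $2$. At $R=0$ the solutions have zero energy, so they are the constant maps, and these are regular.

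Put $\nu=\min(R,1)$ and $s_R=-\max(R,1)-1$. By \eqref{eq:holder} and \eqref{eq:energy},
$$
E\le\nu\big(\mu\,m(s_R)-\mu\,m(0)+C(1+\sqrt E)\big).
$$
If $\nu>0$, divide by $\nu$ and use $E\le E/\nu$. Since $m(s_R)\le f(\gamma(\sigma))+\kappa E+C$, we obtain
$$
\mu\,d(u)+(1-\mu\kappa)E\lesssim\mu f(\gamma(\sigma)),
$$
which also holds when $R=0$. So $E$ and $\sigma$ are bounded on $\{d\ge h\}$, and Lemma \ref{lem:cut} applies.

The boundary points of $\N_r$ at $R=\infty$ are counted by $\psi_r(S)$. Those at $R=0$ are the solutions of $\beta(\gamma(\sigma))=r$, whose number has the parity of $\beta(U_h^-(\gamma))+\beta(U_h^+(\gamma))$. Hence $S$ represents $\gamma$.
\end{proof}

\subsection{Changing the slope}

\begin{proposition}\label{prop:all}
If $[\omega]=\tau c_1$ on $\pi_2(M)$, every regular datum is generating.
\end{proposition}

\begin{proof}
Let $\D$ be regular of slope $\mu$, and let $L$ be its constant from Lemma \ref{lem:neck}. Let $\D'$ be any regular datum whose slope $\mu'>0$ satisfies $|\mu'-\mu|\le1/(2L)$. We will show that $\D$ is generating if and only if $\D'$ is. This implies that the property depends only on the slope, and is locally constant on $(0,\infty)$. It holds for small slopes by Proposition \ref{prop:small}, hence for all slopes.

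Let $(\D^-,\D^+)$ be the pair $\D,\D'$ in either order, with slopes $\mu^\pm$, and put $\delta=\mu^+-\mu^-$. It is enough to turn a cycle of $\D^-$ representing a line into a cycle of $\D^+$ representing the same line. We use two kinds of curves.
\begin{enumerate}
\item[(i)] Continuation cylinders from an orbit of $\D^-$ to an orbit of $\D^+$, for the Hamiltonian $\chi H^-+(1-\chi)H^+$. The almost complex structures are interpolated on $[-1,0]$.
\item[(ii)] Discs in a space $\N(y)$ of dimension $|y|+1$, where $y$ is an orbit of $\D^-$, with a parameter $R\ge0$. For $R\ge1$, the equation is the continuation equation placed on $[-R-1,-R]$, followed by the augmentation equation of $\D^+$. For $R\in[0,1]$, it interpolates between the augmentation equation of $\D^-$ and the equation at $R=1$. The Hamiltonians are interpolated linearly, nothing changes on $s\le-2$, and $J$ stays independent of $(s,t)$ on $s\ge0$.
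\end{enumerate}

\emph{The estimate.} Consider such a curve, with asymptotic orbits of index $0$ or $1$. Put $m_-=m(-\infty)$. Put $m_+=m(+\infty)$ in case (i) and $m_+=m(0)$ in case (ii). We claim that, for some $c>0$,
\begin{equation}\label{eq:step}
m_++cE\le m_-+C .
\end{equation}
By the assumption on $\omega$, two cappings of a loop that have the same index have the same area. There are finitely many contractible orbits in $M$. Therefore $\Act(y)-\mu^\pm\int f(y(t))\,dt$ is bounded on the orbits of $\D^\pm$ of index $0$ or $1$.

In case (ii) with $R\le1$, formulas \eqref{eq:holder} and \eqref{eq:energy} now give $E\approx\mu^-(m_--m_+)$, and \eqref{eq:step} follows. In the other cases, let $m_1$ be the value of $m$ at the left end of the continuation region. The same formulas give $E\approx\mu^-m_--\mu^+m_++\delta m_1$, which can be written in two ways:
$$
E\approx\mu^+(m_--m_+)+\delta(m_1-m_-)=\mu^-(m_--m_+)+\delta(m_1-m_+).
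$$
If $\D^-=\D$, Lemma \ref{lem:neck} gives $|m_1-m_-|\lesssim LE$, and we use the first expression. If $\D^+=\D$, then between the circles defining $m_1$ and $m_+$ the curve solves the Floer equation of $\D$, except on at most two annuli of length $1$. So $|m_1-m_+|\lesssim LE$, and we use the second expression. Since $|\delta|L\le\frac12$, both cases yield $\frac12E\lesssim\mu'(m_--m_+)$. This proves \eqref{eq:step}.

\emph{The counts.} By \eqref{eq:step}, the count of rigid continuation cylinders defines a map $\Phi$ on chains of index $0$ and $1$. Indeed, only finitely many orbits of a chain contribute above a given action, and they do so with bounded energy. The one dimensional spaces of cylinders also have bounded energy, and their ends give $\partial\Phi=\Phi\partial$ in index $1$.

Fix a test function at level $h$. By \eqref{eq:depth} and \eqref{eq:step}, for $|y|\in\{0,1\}$ the set $\N(y)\cap\{d\ge h\}$ has bounded energy, and it is empty if $\Act(y)$ is low enough. So for almost every $r$ the numbers $\eta_r(x)=\#\N(x)_r$, $|x|=0$, are defined, and $\eta_r$ extends to chains.

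For $|y|=1$, Lemma \ref{lem:cut} gives three kinds of boundary points of $\N(y)_r$: those at $R=0$, those at $R=\infty$, and those where a trajectory of $\D^-$ breaks off. Counting them gives
$$
\psi_r^-(y)+\psi_r^+(\Phi y)+\eta_r(\partial y)=0 .
$$
Each term vanishes when $\Act(y)$ is low enough, so we can sum over a cycle $S$ and get $\psi_r^+(\Phi S)=\psi_r^-(S)$. If $S$ represents $\gamma$, so does the cycle $\Phi S$.
\end{proof}

\subsection{Extracting a loop from a cycle}

We return to the datum $(\phi,J)$.

\begin{proposition}\label{prop:loop}
If $S$ represents $\gamma$, there is $\lambda\in\Omega(\phi,J)$ with $\ev(\lambda)=[\gamma]$ which is trivial at all levels $h>\sup_S\Act+C_0$.
\end{proposition}

\begin{proof}
Let $h$ be a regular value of $f$. Let $Z_h\subset\hG_h$ consist of all the vertices, and of the edges that come from orbits $y\in S$. It has finitely many edges, because $\hgt\ge h$ bounds $\Act(y)$ from below and then $E$ from above. We compute the parities of its valences.

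Let $v\in\M(x,\emptyset)$ have height at least $h$. All the edges of $\hG$ at $v$ have height at least $h$. So the valence of $v$ is $\sum_{y\in S}\#\M(y,x)$, which is even since $\partial S=0$.

Let $U\in\Pi_h$. As $h$ is regular, $\overline U$ and $\{f\le h\}\setminus\overline U$ are disjoint closed sets. So there is a test function $\beta$ at level $h$ equal to $1$ on $U$ and to $0$ on the other components. Take $r$ generic, and count the points with $\theta=r$ in the spaces $\M(y,\emptyset)$, $y\in S$. Edges of height less than $h$ contain none, and each circle contains an even number. On an edge of $Z_h$ their number has the parity of the number of its ends near which $\theta>r$.

For an end attached to a vertex $v\notin\Pi_h$, this condition depends only on $v$, so such ends contribute an even total. For an end attached to $\Pi_h$, it holds exactly when the vertex is $U$, by \eqref{eq:theta}. The valence of $U$ is therefore congruent to
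$$
\psi_r(S)=\beta(U_h^-(\gamma))+\beta(U_h^+(\gamma)).
$$

Thus either $U_h^-(\gamma)=U_h^+(\gamma)$, or these are the only two vertices of odd valence. In both cases they lie in the same component of $Z_h$. Let $T_h$ be the set of walks in $Z_h$ from $U_h^-(\gamma)$ to $U_h^+(\gamma)$ that use no edge twice, constant walks included. It is finite and non empty, and the collapsing maps send $T_{h'}$ to $T_h$ for $h'<h$.

Along a sequence of regular values tending to $-\infty$, the inverse limit of the sets $T_h$ is non empty by K\"onig's lemma. Any of its elements projects to some $\lambda\in\Omega(\phi,J)$, and $\ev(\lambda)=[\gamma]$ by \eqref{eq:walk}. All the edges used have height at most $\sup_S\Act+C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:bns}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The datum $(\phi,J)$ is generating, by Proposition \ref{prop:all} in case (a) and by Proposition \ref{prop:small} in case (b). It remains to pass from lines to arbitrary elements. We use a simplicial version of the Morse--Novikov generators of \cite{BGGL}.

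Triangulate $M$ smoothly, and lift the triangulation to the covers. At each vertex of $M$ choose a loop on which $\xi<0$. Its iterates lift to a ray $\varrho_p$ issued from each vertex $p$ of the covers, along which $f\to-\infty$. An oriented edge $a$ of $\hM$ from $p$ to $q$ gives a line $\gamma_a=\varrho_p^{-1}a\,\varrho_q$, which we parametrize smoothly.

There are finitely many such lines up to deck transformations. If $S$ represents $\gamma$, then $gS$ represents $g\gamma$, and its actions are shifted by $\xi(g)$. Let $Y_h\subset\tM$ be the subcomplex spanned by the vertices with $f\le h$. Proposition \ref{prop:loop} then provides, for each edge $a$ of $\tM$, a loop $\lambda_a$ with $\ev(\lambda_a)=[\gamma_a]$, in such a way that for some constant $C$ and all $h$:
\begin{enumerate}
\item[(1)] $\{f\le h-C\}\subset Y_h\subset\{f<h+C\}$, and the rays issued from $Y_h$ stay in $\{f<h+C\}$;
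\item[(2)] if $a\subset Y_h$, then $\lambda_a$ is trivial at level $h+C$.
\end{enumerate}

Let $B\subset\pi_1(\tM,\xi)$ be the subgroup generated by the $[\gamma_a]$, and let $N_h$ be the normal closure in $B$ of those with $a\subset Y_h$. Along an edge path the product of the $[\gamma_a]$ telescopes, and around a triangle it is trivial. So $a\mapsto[\gamma_a]$ defines morphisms
$$
j_h:\pi_1(\tM/Y_h)\to B/N_h ,
$$
compatible with changes of $h$. By (2), $N_h$ is trivial at level $h+C$. The composite
$$
\pi_1(\tM/Y_h)\xrightarrow{\ j_h\ }B/N_h\longrightarrow\pi_1\big(\tM/\{f\le h+C\}\big)
$$
is the natural map. Indeed, it adds to an edge path with ends in $Y_h$ two rays, and these are collapsed by (1).

Now let $g\in\pi_1(\tM,\xi)$. By (1) it determines compatible elements $g_k\in\pi_1(\tM/Y_{-k})$, $k\ge0$. Choose $b_k\in B$ representing $j_{-k}(g_k)$. Then $b_k$ agrees with $g$ at level $C-k$, and $b_k^{-1}b_{k+1}\in N_{-k}$.

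Write $b_0=\ev(\lambda_0)$ and $b_k^{-1}b_{k+1}=\ev(\lambda_{k+1})$, where $\lambda_{k+1}$ is a product of conjugates of loops $\lambda_a^{\pm1}$ with $a\subset Y_{-k}$. By (2), $\lambda_{k+1}$ is trivial at level $C-k$. The products $\lambda_0\lambda_1\cdots\lambda_k$ are therefore eventually constant at each level, and define $\lambda\in\Omega(\phi,J)$. At any fixed level, $\ev(\lambda)$ agrees with $b_k$ for large $k$, hence with $g$. So $\ev(\lambda)=g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bns}]
An isotopy without contractible orbits is non degenerate, and a generic $J$ is regular. The graph $\Gamma$ is a point, so $\pi_1(\tM,\xi)=1$.

Moreover every line is represented by the empty cycle. The proof of Proposition \ref{prop:loop} then gives $U_h^-(\gamma)=U_h^+(\gamma)$ for every line $\gamma$ and every regular value $h$. Take $\tM=\hM$ in (1). Any two vertices of $Y_{h-C}$ have rays contained in $\{f<h\}$, and these rays are the ends of a line. So the two vertices are joined within $\{f<h\}$.

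In a Cayley graph of $\pi_1M$, this means that for some $C'$ and all $h$, any two elements with $\xi\le h-C'$ are joined within $\{\xi\le h\}$. Any element of $\{\xi\le0\}$ can be moved down to $\{\xi\le-C'\}$ by repeating a generator on which $\xi<0$. Hence $\{\xi\le0\}$ is connected, that is, $-\xi\in\Sigma^1$. The inverse isotopy has flux $-\xi$ and no contractible orbit, so $\xi\in\Sigma^1$ as well.

Finally, by \cite[Theorem B1]{BNS}, the kernel of a character $\xi$ with infinite cyclic image is finitely generated if and only if both $\xi$ and $-\xi$ lie in $\Sigma^1$.
\end{proof}

\end{document}
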